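# Renormalized Gaussian Dynamics of Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

### Global Solutions at Zero Range

**Abstract.** The time-dependent Hartree–Fock–Bogoliubov equations are studied for bosons in three dimensions with a zero-range interaction of positive scattering length. We prove that, once repeated pair scattering is subtracted, they have a unique global solution for every pure or thermal Gaussian state of finite energy, in any bounded external potential. No smallness is assumed. The solution conserves the particle number $N$ and a renormalized energy, and it is the limit of solutions with an ultraviolet cutoff. For large $N$ the energy is bounded below by a multiple of $-N^3$. This power is optimal, and no lower bound holds without the Hartree–Fock repulsion.

## 1. Introduction

A dilute Bose–Einstein condensate is described in lowest order by the Gross–Pitaevskii equation, in which the interaction enters only through the scattering length $a$. Quantum and thermal fluctuations can be added self-consistently by restricting the dynamics to Gaussian states. This leads to the Hartree–Fock–Bogoliubov (HFB) equations [1, 2]. For the interaction $g\delta(x)$ in three dimensions their anomalous density diverges linearly.

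Tsue, Vautherin and Matsui [1] traced this divergence to repeated pair scattering, which is already contained in $a$. They subtracted it from the anomalous density, kept the physical coupling $g$ in all other terms, and obtained a finite gap equation for a uniform gas at rest. The subtraction amounts to using the pseudo-potential [3]. Position-dependent versions were given for fermions in [4, 5] and for bosons by Olshanii and Pricoupenko [6], and a time-dependent version appears in [7]. These works supply finite expressions, but they do not show that the subtracted equations determine a time evolution.

There is reason to doubt that they do. The subtraction corresponds to a bare coupling which tends to zero from below, so the pairing interaction is attractive even for $a>0$. Gaussian theories with such a coupling are known to be thermodynamically unstable [8], and for bosons no exclusion principle limits the density.

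The available existence theorems concern regular potentials. Bach, Breteaux, Chen, Fröhlich and Sigal [9] proved global well-posedness for pair potentials with one derivative in $L^p$, $p>3$, and wrote down the contact equations formally. Estimates uniform in $N$ are known for potentials $N^{3\beta-1}v(N^\beta x)$ with $\beta<1$ [10, 11], and with $\beta=1$ and $v$ small [12]. There the scattering length vanishes together with the range. We know of no existence theorem for the three-dimensional bosonic equations at zero range and fixed $a$.

In this paper we prove such a theorem for the prescription of [1], extended to inhomogeneous and time-dependent states. For every $a>0$ and every state of finite energy, the subtracted equations have exactly one solution, which exists for all times and is the limit of cutoff solutions (Theorem 3). The main new step is a pointwise bound on the pairing field by the depletion density. It lets the Hartree–Fock repulsion control the pairing attraction at any particle number. A second step is a time-dependent gap equation, which gives uniqueness.

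Several tools are borrowed. The splitting of a pair function into regular and singular parts is standard for point interactions [13]. The parametrization of the vacuum is that of [10]. We also use Fourier restriction norms [14] and the usual compactness method for nonlinear Schrödinger equations [15].

The paper is arranged in the following way. Sections 2 and 3 introduce the states and the equations. In section 4 we bound the energy from below. In section 5 we derive the gap equation and prove uniqueness. Section 6 treats the equations with a cutoff, and section 7 removes it. Section 8 shows that the repulsion is needed, and section 9 is a summary.

## 2. Gaussian states

We set $\hbar=2m=1$, so that $g=8\pi a$. The one-particle Hamiltonian is $h_0=-\nabla^2+V$ on $\mathbb R^3$, with $V$ real and bounded. A change of scale affects only $a$ and $V$, so we choose the unit of length such that
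$$a=2,\qquad g=16\pi .$$
Operators are identified with their kernels, a bar denotes complex conjugation, and $F_x=F(x,\cdot)$. The symbol $\|\cdot\|$ is the $L^2$ or Hilbert–Schmidt norm, and $\|\cdot\|_p$ is the $L^p$ norm. Constants in $\lesssim$ may depend on $\|V\|_\infty$, but not on the cutoff.

A quasi-particle vacuum with finitely many particles is specified by a symmetric kernel $w\in L^2(\mathbb R^6)$. Its normal and anomalous density matrices and its density are
$$\gamma=w\bar w,\qquad \alpha=(1+\gamma)^{1/2}w,\qquad \rho(x)=\|w_x\|^2=\|\alpha_x\|^2-\|\gamma_x\|^2. \tag{2.1}$$
The maps $w\mapsto\alpha$ and $\alpha\mapsto w$ are Lipschitz on bounded sets. Indeed, $\alpha$ is the upper right block of $\mathbf w(1+\mathbf w^2)^{1/2}$, where $\mathbf w=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix}$. Lipschitz functions of compact self-adjoint operators are Lipschitz in Hilbert–Schmidt norm, as one sees by taking matrix elements between the two eigenbases. We also note that
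$$\alpha-w=wYw,\qquad Y=\bar w\,\bigl(1+(1+\gamma)^{1/2}\bigr)^{-1},\qquad \|Y\|_{\rm op}\le1. \tag{2.2}$$

The condensate and the thermal excitations are collected in an $\ell^2$-valued field $f=(f_0,f_1,\dots)$ with $f_0=\Phi$. A quasi-particle mode $(u,v)$ with occupation number $\nu$ contributes the two components $\sqrt{\nu/2}\,(u+\bar v)$ and $i\sqrt{\nu/2}\,(u-\bar v)$. The full density matrices, the density and the particle number are
$$\Gamma=\gamma+\sum_jf_j\otimes\bar f_j,\quad A=\alpha+\sum_jf_j\otimes f_j,\quad n=\rho+|f|^2,\quad N=\int n .$$
Substituting the two components reproduces the mode expansion of [1]. We call the pair $(f,w)$ a state. A dot denotes the bilinear product, as in $f\cdot f=\sum_jf_j^2$.

For $0\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ a small constant, define
$$\hat\chi_\varepsilon(k)=e^{-\varepsilon^2k^2},\qquad \hat G_\varepsilon(k)=\frac{e^{-\varepsilon^2k^2}}{2(1+k^2)} .$$
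Thus $\chi_0$ is the delta function and $G_0(x)=e^{-|x|}/(8\pi|x|)$. The function
$$b(x)=\int\chi_\varepsilon(x-y)(A-w)(x,y)\,dy=f\cdot(\chi_\varepsilon*f)(x)+w_x\cdot Y(\chi_\varepsilon*w)_x \tag{2.3}$$
makes sense also at $\varepsilon=0$. By (2.2), $|(A-w)(x,y)|\le\sqrt{n(x)n(y)}$, and hence
$$|b|\le\tfrac12(n+\chi_\varepsilon*n). \tag{2.4}$$

We separate the short-distance part of $w$ by writing
$$w(x,y)=\eta(x,y)-q(x)G_\varepsilon(x-y), \tag{2.5}$$
and we put
$$e(x)=\|\eta_x\|_{H^1}^2,\qquad \|\eta\|_*^2=\int e,\qquad X=\|f\|_{H^1}^2+\|\eta\|_*^2+\|q\|^2 .$$
At $\varepsilon=0$ a decomposition with $X<\infty$ is unique, because $G_0\notin H^1$. The states which have one form a Hilbert space $\mathcal X$ with norm $X^{1/2}$, and we call them the states of finite energy. The coefficient $q$ will be the pairing field, denoted by $\Delta$ in [1]. Every pure condensate, with $\Phi\in H^1$ and $w=0$, belongs to $\mathcal X$.

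**Lemma 1.** *For every state and every decomposition (2.5) with $X<\infty$,*
$$|q|\lesssim(e\rho)^{1/4}+\rho^{1/2}+(\varepsilon e)^{1/2}\quad\text{almost everywhere}, \tag{2.6}$$
$$\int\min(|P|,\varepsilon^{-1})\,|\hat q(P)|^2dP+\|w\|_{H^{1/4}}^2+\|n\|_1+\|n\|_3\lesssim X, \tag{2.7}$$
$$\|n-\chi_\varepsilon*n\|\lesssim\varepsilon^{1/16}X. \tag{2.8}$$

*Proof.* Fix $x$ and integrate (2.5) against $\chi_\ell(x-y)$, where $\varepsilon\le\ell\le1$ and $\ell>0$. We have $\langle\chi_\ell,G_\varepsilon\rangle\gtrsim\ell^{-1}$, $\|\chi_\ell\|\lesssim\ell^{-3/2}$ and $\|\chi_\ell\|_{H^{-1}}\lesssim\ell^{-1/2}$. Therefore
$$|q|\lesssim\ell^{-1/2}\rho^{1/2}+\ell^{1/2}e^{1/2}.$$
Taking $\ell$ as close as allowed to $(\rho/e)^{1/2}$ gives (2.6).

Next, with $P=p+k$, the symmetry of $w$ reads
$$\hat q(P)\bigl(\hat G_\varepsilon(k)-\hat G_\varepsilon(p)\bigr)=\hat\eta(p,k)-\hat\eta(k,p).$$
Let $|P|\ge8$ and $L=\frac18\min(|P|,\varepsilon^{-1})$. On the shell $L\le|k|\le2L$ we have $|p|\ge6L$, so $\hat G_\varepsilon(p)\le\frac12\hat G_\varepsilon(k)$. Square the identity, multiply by $1+k^2\le1+p^2$, and integrate over the shell and over $P$. This gives $\int_{|P|\ge8}L|\hat q|^2\lesssim\|\eta\|_*^2$, which bounds the first term of (2.7).

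Since $G_\varepsilon$ is bounded in $H^{1/4}$, the kernel $w$ has a quarter of a derivative in $y$, and by symmetry also in $x$. This bounds the second and third terms.

For the last term we use
$$\rho(y)\le2\int|\eta(x,y)|^2dx+2\bigl(|q|^2*G_\varepsilon^2\bigr)(y).$$
The first part has $L^3$ norm $\lesssim X$ by the Sobolev inequality, and so does $|f|^2$. Split $q=q_1+q_2$ at $|P|=1/\varepsilon$, so that $\|q_1\|_3^2\lesssim X$ and $\|q_2\|^2\lesssim\varepsilon X$. For $q_1$ use $G_\varepsilon\lesssim|x|^{-1}$ and the Hardy–Littlewood–Sobolev inequality. For $q_2$ use $\|G_\varepsilon^2\|_3\lesssim\varepsilon^{-1}$ and Young's inequality. This proves (2.7).

Finally, the $H^{1/4}$ bound gives $\|n-\chi_\varepsilon*n\|_1\lesssim\varepsilon^{1/4}X$. Interpolation with the $L^3$ bound gives (2.8). ∎

In particular, $q\in H^{1/2}\subset L^3$ when $\varepsilon=0$.

## 3. Equations of motion

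For all $\varepsilon\ge0$ we define the mean fields
$$U=2g\,\chi_\varepsilon*\chi_\varepsilon*n,\qquad U_0=2g\,\chi_\varepsilon*\chi_\varepsilon*|\Phi|^2,\qquad h=h_0+U,$$
$$K(x,y)=\tfrac12\bigl(q(x)+q(y)\bigr)\chi_\varepsilon(x-y).$$
The HFB equations are
$$i\partial_tf_j=hf_j+K\bar f_j-\delta_{j0}U_0\Phi, \tag{3.1}$$
$$i\partial_t\gamma=[h,\gamma]+K\bar\alpha-\alpha\bar K, \tag{3.2}$$
$$i\partial_t\alpha=h\alpha+\alpha h+K+K\bar\gamma+\gamma K. \tag{3.3}$$
At $\varepsilon=0$ these are the generalized Gross–Pitaevskii and Liouville equations of [1], with the vacuum and thermal parts written separately. The chemical potential only changes a phase and is omitted. It remains to specify $q$.

For $\varepsilon>0$ we set
$$q=g_\varepsilon m,\qquad m(x)=\int\chi_\varepsilon(x-y)A(x,y)\,dy, \tag{3.4}$$
$$\frac1{g_\varepsilon}=\frac1g-\int\frac{d^3k}{(2\pi)^3}\frac{\hat\chi_\varepsilon(k)^2}{2k^2}=\frac1g-\frac1{4(2\pi)^{3/2}\varepsilon}. \tag{3.5}$$
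This is the subtraction of [1] with a smooth cutoff. For states with a cutoff, $\eta$ and $X$ are defined by (2.5) with this $q$. We shall use $|g_\varepsilon|\lesssim\varepsilon$ and
$$c_\varepsilon:=\frac1g-\frac1{g_\varepsilon}-\langle\chi_\varepsilon,G_\varepsilon\rangle=\int\frac{d^3k}{(2\pi)^3}\frac{\hat\chi_\varepsilon^2}{2k^2(1+k^2)}\ \longrightarrow\ c_0=\frac1{8\pi}=\frac2g . \tag{3.6}$$

For $\varepsilon=0$ the subtraction becomes the Bethe–Peierls condition. For a test function $\varphi(t,R)$, write
$$q_\varphi=\iint\varphi\,q\,dR\,dt,\qquad \alpha_\varphi(\zeta)=\iint\varphi(t,R)\,\alpha\bigl(t,R+\tfrac\zeta2,R-\tfrac\zeta2\bigr)\,dR\,dt,$$
and similarly for other functions and kernels. The condition is
$$\lim_{\zeta\to0}\Bigl[\alpha_\varphi(\zeta)+\frac{q_\varphi}{8\pi|\zeta|}\Bigr]=\Bigl(\frac qg-f\cdot f\Bigr)_\varphi\qquad\text{for all }\varphi. \tag{3.7}$$
The limit exists because (3.3) forces $\alpha_\varphi+q_\varphi G_0\in H^2$; see (7.1), whose derivation applies also at $\varepsilon=0$.

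By a *zero-range solution* we mean a curve $(f,w)$ in $\mathcal X$, continuous in $L^2$ and with $X$ locally bounded, which satisfies (3.7) and satisfies (3.1)–(3.3) in the sense of distributions. Here $q$ is the coefficient in (2.5).

In a uniform stationary state with quasi-particle energies $E_k$ and occupation numbers $\nu_k$, condition (3.7) formally becomes
$$\frac qg=\Phi^2-q\int\frac{d^3k}{(2\pi)^3}\Bigl(\frac{\nu_k+1/2}{E_k}-\frac1{2k^2}\Bigr),$$
which is the renormalized gap equation of [1].

## 4. Energy functional

For $\varepsilon>0$ the energy is
$$E_\varepsilon={\rm Tr}(h_0\Gamma)+gI_\varepsilon+\frac{g_\varepsilon}2\|m\|^2,\qquad I_\varepsilon=\|\chi_\varepsilon*n\|^2-\bigl\|\chi_\varepsilon*|\Phi|^2\bigr\|^2 . \tag{4.1}$$
We have $\frac{g_\varepsilon}2|m|^2={\rm Re}\,\bar qm-|q|^2/2g_\varepsilon$ and $m=b+\int\chi_\varepsilon w\,dy$. For each $x$, completing the square gives
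$$\|w_x\|_{H^1}^2+{\rm Re}\,\bar q\int\chi_\varepsilon w\,dy=e(x)-\tfrac12|q|^2\langle\chi_\varepsilon,G_\varepsilon\rangle .$$
Together with (3.6) this yields
$$E_\varepsilon=\underbrace{\|\nabla f\|^2+\|\eta\|_*^2+\tfrac12\bigl(c_\varepsilon-\tfrac1g\bigr)\|q\|^2}_{Q_\varepsilon}-\|w\|^2+\int Vn+{\rm Re}\int\bar qb+gI_\varepsilon . \tag{4.2}$$
No term of (4.2) diverges. At $\varepsilon=0$ it defines the renormalized energy $E_0$ on $\mathcal X$. By (3.6), $Q_\varepsilon+\|f\|^2$ is comparable to $X$. By Lemma 1, $|E_\varepsilon|\lesssim X+X^2$.

**Theorem 1.** *There are constants $c,C>0$, depending only on $\|V\|_\infty$, such that for $0\le\varepsilon\le\varepsilon_0$*
$$E_\varepsilon\ge cX-C(N+N^3)-C\varepsilon^{1/16}X^2. \tag{4.3}$$

*Proof.* Let $\tilde n=n-|\Phi|^2\ge\rho$. Then
$$I_0=\int\tilde n\,(n+|\Phi|^2)\ge\max\Bigl(\int\rho n,\ \int\tilde n^2\Bigr).$$
By (2.4) and Lemma 1,
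$$I_\varepsilon\ge I_0-C\varepsilon^{1/16}X^2,\qquad \int|qb|\lesssim\int\bigl[(e\rho)^{1/4}+\rho^{1/2}\bigr]n+\varepsilon^{1/16}X^{3/2}.$$
For any $s>0$, Young's inequality gives
$$(e\rho)^{1/4}n=e^{1/4}(\rho n)^{1/4}n^{3/4}\le se+s\rho n+C_sn^{3/2},\qquad \rho^{1/2}n\le s\rho n+C_sn .$$
Moreover $n^{3/2}\lesssim\tilde n^{3/2}+|\Phi|^3$. For any $s'>0$ we have $\tilde n^{3/2}\le s'\tilde n^2+C_{s'}\tilde n$, and by the Gagliardo–Nirenberg inequality
$$\int|\Phi|^3\lesssim N^{3/4}\|\nabla\Phi\|^{3/2}\le s'X+C_{s'}N^3 .$$
Choose first $s$ and then $s'$ small. The terms containing $e$, $X$, $\rho n$ and $\tilde n^2$ are then absorbed by $Q_\varepsilon+\|f\|^2+gI_0$. Finally use $X^{3/2}\le X+X^2$, and decrease $\varepsilon_0$ if necessary. ∎

**Lemma 2.** *Take a sequence of states with $\varepsilon\to0$, where $\varepsilon\equiv0$ is allowed. Suppose that $X$ is bounded and that the states converge in $L^2$. Then the limit lies in $\mathcal X$, the triples $(\nabla f,\eta,q)$ converge weakly, and $E_0(\text{limit})\le\liminf E_\varepsilon$. The energies converge to $E_0(\text{limit})$ if and only if the triples converge strongly.*

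*Proof.* Since $G_\varepsilon\to G_0$ in $L^2$, any weak limit of $(\eta,q)$ decomposes the limiting $w$ as in (2.5), and this decomposition is unique. By (2.7) and interpolation, $f$ and $x\mapsto w_x$ converge in $L^4_x$. The operator $Y$ converges in norm. Hence $n$, $|\Phi|^2$ and $b$ converge in $L^2$, and every term of (4.2) except $Q_\varepsilon$ converges. The remaining term is a squared Hilbert norm with convergent positive coefficients. ∎

## 5. Time-dependent gap equation

In this section $\varepsilon=0$, $t\ge0$ and $\mu\ge1$. For functions of $(t,x)$ with values in $\mathbb C$, $\ell^2$ or $L^2_y$, set
$$\|u\|_\mu=\|e^{-\mu t}u\|_{L^2_{t,x}},\quad \|u\|_S=\|e^{-\mu t}u\|_{L^2_t(L^2_x\cap L^3_x)},\quad \|u\|_{S'}=\|e^{-\mu t}u\|_{L^2_t(L^2_x+L^{3/2}_x)} .$$
For kernels, $S'$ also admits a summand in which $x$ and $y$ are exchanged. A hat now denotes the space-time Fourier transform of $e^{-\mu t}u$, extended by zero to $t<0$. On initial data it denotes the spatial transform.

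Let $D=\tau+i\mu-\omega$, where $\omega$ is $p^2$, $p^2-k^2$ or $p^2+k^2$. We claim that
$$\|u\|_S\lesssim\mu^{-1/8}\bigl\||D|^{3/8}\hat u\bigr\|,\qquad \bigl\||D|^{-3/8}\hat F\bigr\|\lesssim\mu^{-1/8}\|F\|_{S'} . \tag{5.1}$$
The $L^2_x$ part follows from $|D|\ge\mu$. For the $L^3_x$ part, note that $|D|^{-3/4}$ is convolution in time with $e^{-it\omega}$ times a Bessel kernel of size $O(|t|^{-1/4}e^{-\mu|t|/2})$. The propagator maps $L^{3/2}_x$ to $L^3_x$ with norm $O(|t|^{-1/2})$, also for Hilbert-valued functions, since it is unitary in $y$. By Young's inequality, $|D|^{-3/4}$ maps $L^2_tL^{3/2}_x$ to $L^2_tL^3_x$ with norm $O(\mu^{-1/4})$. The $TT^*$ argument gives both inequalities, and the same proof works with $x$ and $y$ exchanged.

If $i\partial_tu=\omega u+F$ and $u(0)=u_0$, then $\hat u=(\hat F+i\hat u_0)/D$. Since $|D|^{-5/4}$ is integrable in $\tau$, (5.1) gives
$$\mu^{1/8}\|u\|_S+\sup_te^{-\mu t}\|u(t)\|\lesssim\|u_0\|+\|F\|_{S'} . \tag{5.2}$$
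The next lemma shows that this estimate survives the contact interaction.

**Lemma 3.** *Let $\alpha$ be bounded and continuous in $L^2$, with $\alpha(0)=\alpha_0$, and let $\|q\|_\mu<\infty$. Suppose that*
$$i\partial_t\alpha=-(\nabla_x^2+\nabla_y^2)\alpha+q(x)\delta(x-y)+F,$$
*and that (3.7) holds with $f\cdot f$ replaced by a function $\beta(t,x)$. Then*
$$\mu^{1/8}\bigl(\|\alpha\|_S+\|q\|_\mu\bigr)+\sup_te^{-\mu t}\|\alpha(t)\|\lesssim\|\alpha_0\|+\|F\|_{S'}+\|\beta\|_\mu . \tag{5.3}$$

*Proof.* Put $P=p+k$, $\kappa=(p-k)/2$ and $z=\tau+i\mu-P^2/2$. Then $D=z-2\kappa^2$ and
$$\hat\alpha=\bigl(\hat q(\tau,P)+\hat F+i\hat\alpha_0\bigr)/D. \tag{5.4}$$

The proof of (5.1) also applies to the centre-of-mass motion at fixed $\zeta=x-y$, with $z$ in place of $D$. By Minkowski's inequality the $L^3_xL^2_y$ norm is at most the $L^2_\zeta L^3_R$ norm, so (5.1) itself holds with $z$ in place of $D$. Splitting $\hat u$ according to which weight is smaller, we obtain (5.1) with $|D|$ replaced by $W=\min(|D|,|z|)$. Moreover,
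$$\int\frac{W^{3/4}}{|D|^2}\,d^3\kappa\lesssim|z|^{1/2}. \tag{5.5}$$
Indeed, the region $\kappa^2\le|z|$ contributes $\lesssim|z|^{1/2}\int_{\mathbb R}|s+i|^{-5/4}ds$. Elsewhere $|D|\ge\kappa^2$, and the contribution is $\lesssim|z|^{1/4}$.

We also need a classical fact. The Cauchy integral $\psi\mapsto\int\psi(s)(\sigma-s\pm i\mu)^{-1}ds$ is bounded on $L^2(|s|^{1/2}ds)$ and on $L^2(|s|^{-1/2}ds)$, uniformly in $\mu$, because both weights belong to the class $A_2$ [16].

Now define
$$B(\tau,P)=\int\frac{d^3\kappa}{(2\pi)^3}\frac{\hat F+i\hat\alpha_0}{D}.$$
To the term with $F$ apply the Cauchy–Schwarz inequality and (5.5). The term with $\alpha_0$ is a Cauchy integral in $s=2\kappa^2$, where $\psi$ is a constant times $s^{1/2}$ times the spherical average of $\hat\alpha_0$. Hence
$$\bigl\||z|^{-1/4}B\bigr\|\lesssim\|F\|_{S'}+\|\alpha_0\|. \tag{5.6}$$

In the variable $\zeta$, the first term of (5.4) is $-\hat q\,e^{-\sqrt{-z/2}\,|\zeta|}/(8\pi|\zeta|)$, where the root has positive real part. The other terms are given by absolutely convergent $\kappa$-integrals, by (5.5). Dominated convergence therefore turns (3.7) into
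$$\Bigl(\frac1g-\frac{\sqrt{-z/2}}{8\pi}\Bigr)\hat q=\hat\beta+B, \tag{5.7}$$
up to the transform of a distribution supported at $t=0$. After testing in $R$, every term of (5.7) belongs to $H^{-1/2}$ in time. That space contains no nonzero distribution supported at a point, so (5.7) holds exactly.

The factor on the left of (5.7) is $(1-\sqrt{-2z})/16\pi$, and its modulus is $\gtrsim|z|^{1/2}$ because $|z|\ge1$. Thus $\||z|^{1/4}\hat q\|$ is bounded by the right side of (5.3), and the required bound on $\|q\|_\mu$ follows from $|z|\ge\mu$.

It remains to estimate $\alpha$. The last two terms of (5.4) are covered by (5.2). The first has $S$ norm $\lesssim\mu^{-1/8}\||z|^{1/4}\hat q\|$, by (5.5). At time $t$ it is a Cauchy integral of $e^{-i\tau t}\hat q$, evaluated at $s=2\kappa^2$. Since $d^3\kappa$ is proportional to $s^{1/2}ds$, its $L^2$ norm is $\lesssim\||z|^{1/4}\hat q\|$. ∎

With $\beta=f\cdot f$, equation (5.7) is the gap equation for an inhomogeneous, time-dependent gas. Its square root is the two-body self-energy familiar from the theory of Feshbach resonances [17].

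**Theorem 2.** *A zero-range solution is determined by its initial state. For two solutions on $[0,\infty)$ with $X\le M$, the differences satisfy*
$$\|\delta f(t)\|+\|\delta w(t)\|\le C_Me^{C_Mt}\bigl(\|\delta f(0)\|+\|\delta w(0)\|\bigr). \tag{5.8}$$

*Proof.* By Lemma 1, $q$ and $U$ are bounded in $L^3$. The functions $f$, $\|\alpha_x\|$ and $\|\gamma_x\|$ are bounded in $L^6_x$, since $\|\alpha_x\|^2\le(1+N)\rho$ and $\|\gamma_x\|^2\le N\rho$. Put
$$d=\|\delta f\|_S+\|\delta\alpha\|_S+\|\delta\gamma\|_S+\|\delta q\|_\mu ,$$
which is finite. By (2.1) and $L^3\cdot L^6\subset L^2$, the differences of $n$, $|\Phi|^2$ and $f\cdot f$ have $\|\cdot\|_\mu$ norm at most $C_Md$.

Apart from $\delta q(x)\,\delta(x-y)$, each source term in the difference of (3.1)–(3.3) has one of three forms, in $x$ or in $y$:

- $V$ times the difference of $f$, $\alpha$ or $\gamma$, which lies in $L^2$;
- $U$, $U_0$ or $q$ times such a difference, which lies in $L^3\cdot L^3\subset L^{3/2}$;
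- $\delta U$, $\delta U_0$ or $\delta q$ times $f$, $\alpha$ or $\gamma$, which lies in $L^2\cdot L^6\subset L^{3/2}$.

Complex conjugates may occur in each case. All these terms have $S'$ norm at most $C_Md$. From (5.2) and (5.3),
$$d\le C_M\mu^{-1/8}\bigl(\|\delta f(0)\|+\|\delta w(0)\|+d\bigr).$$
For large $\mu$ the last term is absorbed. The supremum bounds in (5.2) and (5.3) then give (5.8).

Now let two solutions on $[0,T)$ have the same data. Multiply all differences by a smooth function of $t$ which equals 1 on $[0,T_1]$ and vanishes near $T$. This preserves the difference of the conditions (3.7) and adds sources supported in $t\ge T_1$. The same argument gives $d\le Ce^{-\mu T_1}$ for all large $\mu$, so the differences vanish on $[0,T_1)$. Negative times follow by complex conjugation. ∎

## 6. Dynamics with a cutoff

**Lemma 4.** *For $0<\varepsilon\le\varepsilon_0$, equations (3.1)–(3.4) have a unique global solution $(f,w)\in C(\mathbb R;H^1)$ for every initial state in $H^1$. It conserves $N$ and $E_\varepsilon$, and*
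$$\|f_j(t)\|\le4(1+N)\|f_j(0)\|\qquad(j\ge1). \tag{6.1}$$
*Whenever $X(t)\le M$, every smooth, bounded, real function $\theta(x)$ satisfies*
$$\Bigl|\frac d{dt}\int\theta n\Bigr|\le C_M\bigl(\|\nabla\theta\|_\infty+\|\nabla^2\theta\|_\infty\bigr), \tag{6.2}$$
*with $C_M$ independent of $\varepsilon$.*

*Proof.* Regard $(f,\alpha,\gamma)$ as the unknowns, with $\rho$ given by the last expression in (2.1). The flows generated by $h_0$ preserve $H^l$ for $l=0,1,2$. At fixed $\varepsilon$, the $W^{2,\infty}$ norms of $U$ and $U_0$ are controlled by the $L^2$ norms of the unknowns, and $\|K\|_{H^l}\le C_\varepsilon\|A\|_{H^l}$. The remaining terms are therefore polynomial maps on $H^l$, bounded by the $H^l$ norm times a function of the $L^2$ norm. The contraction principle gives a unique local solution. It depends continuously on the data and keeps its regularity as long as its $L^2$ norm is finite. We may thus differentiate for $H^2$ data and extend the integrated identities to $H^1$ by density.

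As in [1], equations (3.2) and (3.3) read $i\partial_t\mathcal M=[\mathcal H,\mathcal M]$, with
$$\mathcal M=\begin{pmatrix}\gamma+\frac12&-\alpha\\ \bar\alpha&-\bar\gamma-\frac12\end{pmatrix},\qquad \mathcal H=\begin{pmatrix}h&K\\-\bar K&-h\end{pmatrix}.$$
Hence $\mathcal M(t)$ is similar to $\mathcal M(0)$, and the relation $\mathcal M^2=\frac14$ persists. It says that $\gamma+\gamma^2=\alpha\bar\alpha$ and $\gamma\alpha=\alpha\bar\gamma$. The spectrum of $\gamma$ therefore avoids $(-1,0)$, and $\gamma\ge0$ by continuity. So (2.1) holds with $w=\alpha(1+\bar\gamma)^{-1/2}$, which has the same regularity as $\alpha$.

The equation for the density is
$$\frac d{dt}\int\theta n=2\,{\rm Im}\!\int\nabla\theta\cdot\sum_j\bar f_j\nabla f_j+2\,{\rm Im}\!\iint\nabla\theta(y)\cdot\bar w\nabla_yw+{\rm Im}\!\iint\bigl(\theta(y)-\theta(x)\bigr)q(x)\chi_\varepsilon\bar A , \tag{6.3}$$
where we used that $q\bar m$ is real. Taking $\theta=1$ shows that $N$ is conserved. This bounds the $L^2$ norms, so the solution is global.

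For the energy, the variation of (4.1) is
$${\rm Tr}(h\,\delta\Gamma)-\int U_0\,\delta|\Phi|^2+{\rm Re}\langle K,\delta A\rangle .$$
Along the flow, each $f_j$ contributes $2{\rm Re}\langle i\partial_tf_j,\partial_tf_j\rangle=0$. The vacuum contributes
$${\rm Tr}(h\,\partial_t\gamma)=-2\,{\rm Im\,Tr}(h\alpha\bar K),\qquad {\rm Re}\langle K,\partial_t\alpha\rangle=2\,{\rm Im\,Tr}(h\alpha\bar K),$$
and these cancel.

For $j\ge1$, the vector $\Psi=(f_j,\bar f_j)$ solves $i\partial_t\Psi=\mathcal H\Psi$. Let $\sigma_3={\rm diag}(1,-1)$. Since $\sigma_3\mathcal H$ is Hermitian, $\langle\Psi,\sigma_3\mathcal M\Psi\rangle$ is conserved. The operator $2\sigma_3\mathcal M=\bigl((1+\mathbf w^2)^{1/2}-\mathbf w\bigr)^2$ lies between $[4(1+N)]^{-1}$ and $4(1+N)$. This gives (6.1).

To prove (6.2), insert (2.5) in (6.3). The terms proportional to $|q|^2$ are real and drop out. In the second term of (6.3) there remain $\bar w\nabla_y\eta$ and $-\bar\eta\,q\nabla_yG_\varepsilon$. We integrate the latter by parts in $y$, after which both are bounded by the Cauchy–Schwarz inequality. In the third term there remain $\eta$ and $A-w$. These are bounded using $|\theta(y)-\theta(x)|\le\|\nabla\theta\|_\infty|x-y|$, the estimates
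$$\bigl\||\zeta|\chi_\varepsilon\bigr\|_{6/5}\lesssim\varepsilon^{1/2},\qquad \bigl\||\zeta|\chi_\varepsilon\bigr\|_1\lesssim\varepsilon,$$
and $\|\eta_x\|_6^2\lesssim e(x)$, $\|n\|\lesssim X$. ∎

## 7. Removal of the cutoff

We can now state the main result.

**Theorem 3.** *Let $a>0$, let $V$ be real and bounded, and take any initial state in $\mathcal X$.*

1. *There is exactly one zero-range solution on $\mathbb R$. It is continuous and bounded in $\mathcal X$, and it conserves $N$ and $E_0$.*
2. *The solution depends continuously on the data in $\mathcal X$, uniformly on bounded time intervals, and it obeys (5.8).*
3. *Take any cutoff data with $X$ bounded which converge to the initial state in $L^2$ as $\varepsilon\to0$. Such data always exist. The corresponding cutoff solutions converge to the zero-range solution in $C([-T,T];L^2)$ for every $T$.*

*Proof.* We proceed in five steps.

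*Approximation of the data.* Keep $f$, and set $\hat w^\varepsilon=\frac12(\hat\chi_\varepsilon(p)+\hat\chi_\varepsilon(k))\hat w$. This kernel is symmetric and tends to $w$ in $L^2$. The function $\tilde\eta=w^\varepsilon+q(x)G_\varepsilon(x-y)$ has the transform
$$\tfrac12\bigl(\hat\chi_\varepsilon(p)+\hat\chi_\varepsilon(k)\bigr)\hat\eta+\tfrac12\hat q(P)\hat G_0(k)\bigl(\hat\chi_\varepsilon(k)-\hat\chi_\varepsilon(p)\bigr).$$
By scaling,
$$\int|k|^{-2}\bigl|\hat\chi_\varepsilon(k)-\hat\chi_\varepsilon(P-k)\bigr|^2d^3k\lesssim\min(\varepsilon^{-1},\varepsilon P^2)\le|P| .$$
Since $q\in H^{1/2}$, dominated convergence gives $\|\tilde\eta-\eta\|_*\to0$. In particular $w^\varepsilon\in H^1$.

By (3.4) and (3.6), the pairing field of $(f,w^\varepsilon)$ satisfies
$$q^\varepsilon-q=g_\varepsilon\Bigl[b+\int\chi_\varepsilon\tilde\eta\,dy+\bigl(c_\varepsilon-\tfrac1g\bigr)q\Bigr].$$
Here $b$ is bounded in $L^2$ by Lemma 1. The integral is $o(\varepsilon^{-1/2})$ in $L^2_x$, because $\|\chi_\varepsilon\|_{H^{-1}}\lesssim\varepsilon^{-1/2}$ and $\eta$ can be approximated by smooth kernels. Thus $\|q^\varepsilon-q\|=o(\varepsilon^{1/2})$. Since $\|G_\varepsilon\|_{H^1}\lesssim\varepsilon^{-1/2}$, we get
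$$\eta^\varepsilon=\tilde\eta+(q^\varepsilon-q)G_\varepsilon\longrightarrow\eta .$$
By Lemma 2, the energies of these data converge to $E_0$.

*Uniform bound.* Now take any data as in part 3. Their values of $N$ and $E_\varepsilon$ are bounded and conserved. By (4.3),
$$cX(t)\le C_1+C\varepsilon^{1/16}X(t)^2 .$$
Choose $M$ larger than $2C_1/c$ and than all initial values of $X$. For small $\varepsilon$ this inequality excludes $X(t)=M$. Since $X(t)$ is continuous, $X(t)<M$ for all $t\in\mathbb R$.

*Compactness.* For $|t|\le T$, the fields $f^\varepsilon$ are bounded in $H^1$ and the kernels $w^\varepsilon$ are bounded in $H^{1/4}$. The mass in the components $f_j$ with large $j$ is uniformly small by (6.1). The mass at large $|x|$ is uniformly small by (6.2), applied to a slowly varying cutoff function $\theta$. Along any sequence $\varepsilon\to0$, the states therefore stay in a compact subset of $L^2$.

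The term $K\bar f=\frac12[q(\chi_\varepsilon*\bar f)+\chi_\varepsilon*(q\bar f)]$ is bounded in $L^{3/2}$ by $\|q\|\,\|f\|_6$. The same holds for $K\bar\alpha$ and $K\bar\gamma$ in $L^{3/2}_xL^2_y$, and for the products with $U$ and $U_0$. Also $K$ is bounded in $H^{-2}$. Hence the time derivatives of $f,\alpha,\gamma$ are bounded in $H^{-2}$.

By the Arzelà–Ascoli theorem, a subsequence converges in $C([-T,T];L^2)$ for every $T$. At each time $q^\varepsilon$ converges weakly in $L^2$, by Lemma 2. The fields $U$ and $U_0$ converge strongly in $L^2$, and $f,\alpha,\gamma$ converge strongly in $L^4_x$. Every term of (3.1)–(3.3) therefore passes to the limit.

*Boundary condition.* Fix $\varphi$ and apply it to (3.3). The time and centre-of-mass derivatives can be moved onto $\varphi$. A source bounded in $L^{3/2}_xL^2_y$, in its transpose, or in $L^2$ gives a term bounded in $L^2_\zeta$, by Minkowski's inequality. Because $K$ is symmetric,
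$$K_\varphi(\zeta)=\chi_\varepsilon(\zeta)\bigl(q^\varepsilon_\varphi+O(|\zeta|^2)\bigr),\qquad \bigl\||\zeta|^2\chi_\varepsilon\bigr\|\lesssim\varepsilon^{1/2}.$$
Since $(2-2\nabla^2)G_\varepsilon=\chi_\varepsilon$, we conclude that
$$u^\varepsilon:=\alpha^\varepsilon_\varphi+q^\varepsilon_\varphi G_\varepsilon\quad\text{is bounded in }H^2(\mathbb R^3). \tag{7.1}$$
These functions are uniformly Hölder continuous and converge to $u=\alpha_\varphi+q_\varphi G_0$. Hence $\langle\chi_\varepsilon,u^\varepsilon\rangle\to u(0)$.

Next apply $\varphi$ to (3.4). The symmetry of $\alpha$ allows us to replace $\varphi(x)$ by $\frac12(\varphi(x)+\varphi(y))$, and then by $\varphi(R)$ with an error $O(\varepsilon^{1/2})$. Thus
$$q^\varepsilon_\varphi/g_\varepsilon=(f\cdot f)_\varphi+\langle\chi_\varepsilon,u^\varepsilon\rangle-q_\varphi^\varepsilon\langle\chi_\varepsilon,G_\varepsilon\rangle+o(1).$$
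By (3.6) the divergent terms cancel, and we obtain
$$q_\varphi\Bigl(\frac1g-\frac1{8\pi}\Bigr)=(f\cdot f)_\varphi+u(0).$$
This is (3.7), because $G_0(\zeta)=\frac1{8\pi|\zeta|}-\frac1{8\pi}+o(1)$. So the limit is a zero-range solution with bounded $X$. By Theorem 2 it is the only one, and the whole family converges. This proves part 3.

*Conservation laws and continuity.* The particle number is conserved by $L^2$ convergence. For the data of the first step, Lemma 2 gives $E_0(t)\le E_0(0)$ for every real $t$. Starting instead at time $t$ and using uniqueness gives the reverse inequality. With the energy conserved, Lemma 2 upgrades continuity in $L^2$ to continuity in $\mathcal X$.

Finally, let the data converge in $\mathcal X$. Then the energies converge, $X$ is uniformly bounded by Theorem 1, and (5.8) gives convergence in $L^2$. Applying Lemma 2 along any convergent sequence of times proves part 2. ∎

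## 8. Role of the repulsion

The following examples show that the preceding results depend on the repulsive term $gI_0$.

**Proposition.**

1. *For all large $N$ there is a state with particle number between $N$ and $2N$ and with $E_0\le-cN^3$.*
2. *If $gI_0$ is omitted from $E_0$, the energy is unbounded below at every sufficiently large particle number.*
3. *If $a<0$ and $V=0$, there are zero-range solutions which blow up in finite time.*

*Proof.* Let $G^\lambda(x)=e^{-\lambda|x|}/(8\pi|x|)$ and $\eta^\lambda=w+q(x)G^\lambda(x-y)$. The expression
$$\|\nabla_y\eta^\lambda\|^2+\lambda^2\|\eta^\lambda\|^2-\lambda^2\|w\|^2+\frac\lambda{16\pi}\|q\|^2 \tag{8.1}$$
does not depend on $\lambda>0$, since it is the standard quadratic form of a point interaction [13]. It occurs in (4.2) with $\lambda=1$.

Fix a real, normalized $\phi\in C_c^\infty$. Put $n_0=N/L^3$, and take $f=(\Phi,0,\dots)$ with
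$$\Phi=\sqrt{n_0}\,\phi(x/L),\qquad q=-s\Phi^2/\lambda,\qquad w=-q\bigl(\tfrac{x+y}2\bigr)G^\lambda(x-y).$$
Assume $0<s\le1$, $\lambda\ge1/L$ and $\lambda^3\ge n_0$. Then (8.1) is $\lesssim\|\nabla q\|^2/\lambda+\lambda\|q\|^2\lesssim s^2n_0N/\lambda$. Furthermore,
$$\|w\|^2={\rm const}\cdot s^2n_0N/\lambda^3,\qquad \rho\lesssim n_0,\qquad |b-\Phi^2|\le\rho .$$
It follows that
$$E_0\le CN+\frac{CN}{L^2}-(c_1s-Cs^2)\frac{n_0N}\lambda+Cs^2\frac{n_0^2N}{\lambda^3},$$
where $c_1=\int\phi^4$ and the last term comes from $gI_0$. Fix $s$ small.

For part 1, choose $\lambda=n_0^{1/2}$ and $L=L_0/N$. Then
$$E_0\le CN+N^3\bigl(CL_0^{-2}-cL_0^{-3/2}\bigr),$$
and it suffices to fix $L_0$ large.

For part 2, choose $\lambda=n_0^{1/3}$. The particle number is then a fixed multiple of $N$, independent of $L$. The energy is at most $CN+(CN-cN^{5/3})/L^2$, which tends to $-\infty$ as $L\to0$ when $N$ is large.

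For part 3, take $w=0$ and $f=(0,u,iu,0,\dots)$. Then $q=0$ and $f\cdot f=0$, so (3.7) holds. The equations reduce to $i\partial_tu=-\nabla^2u+4g|u|^2u$. For $g<0$, its $H^1$ solutions of negative energy and finite variance blow up in finite time [18]. ∎

The omission in part 2 is what formally results if the bare coupling $g_\varepsilon\to0^-$ is used in the Hartree–Fock term as well, as in [8]. The choice made in [1], to subtract only in the pairing channel, is thus essential for the lower bound. The states of part 1 lie far outside the dilute regime. They show that the subtracted theory has no energy bound linear in $N$, although its dynamics never collapses.

## 9. Summary

We have extended the renormalized gap equation of Tsue, Vautherin and Matsui to inhomogeneous, time-dependent Bose gases, and proved that the resulting zero-range HFB equations are globally well posed for $a>0$. The result holds for pure and thermal states of finite energy, with no restriction on the particle number or the scattering length. The solutions conserve the particle number and the renormalized energy (4.2), and they are the limits of solutions with the cutoff (3.4)–(3.5). The energy has a lower bound of the optimal order $-N^3$, which rests on the Hartree–Fock repulsion.

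The theorems require a bounded external potential and finitely many particles, so an ideal harmonic trap and the infinite uniform gas are not covered. They concern the Gaussian equations themselves. They do not estimate the distance to the exact many-body evolution, and they do not remove the gap in the HFB mode spectrum noted in [1].
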